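\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ucross}{ucross}
\DeclareMathOperator{\unest}{unest}
\DeclareMathOperator{\lcross}{lcross}
\DeclareMathOperator{\lnest}{lnest}

\title{A short proof of the continued fractions\\
for cycle-alternating permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cycle-alternating permutation, every index is a cycle valley or a cycle
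peak. Deb and Sokal obtained Stieltjes-type continued fractions that count
these permutations by records, antirecords, crossings and nestings, with
separate variables for even and odd indices. We prove their formulae directly,
by removing the smallest cycle peak together with the index just before it.
The two removed indices supply one coefficient of the continued fraction, and
all other indices keep their weights. A variant of this operation gives the
continued fractions that also count cycles.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05A19 (Primary); 05A05, 05A15, 30B70 (Secondary).

\section{Introduction}

If the entries in each cycle of a permutation go alternately up and down, all
the way around the cycle, the permutation is \term{cycle-alternating}. The set
$\Sym^{\rm ca}_{2n}$ of such permutations of $[2n]=\{1,\dots,2n\}$ is counted
by the secant number $E_{2n}$ \cite[Proposition~2.2]{DE}. A classical expansion
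of $\sum_n E_{2n}t^n$ is the Stieltjes-type continued fraction
(\term{S-fraction})
\begin{equation}\label{eq.S}
  \cfrac{1}{1-\cfrac{\alpha_1t}{1-\cfrac{\alpha_2t}{1-\cdots}}}
\end{equation}
with $\alpha_k=k^2$. Answering a question of Sokal and Zeng
\cite[Section~2.15]{SZ}, Deb and Sokal \cite[Theorem~4.1]{DS} interpreted the
more general coefficients
\begin{equation}\label{eq.eight}
\begin{aligned}
  \alpha_{2k-1}&=[x_\ev+(2k-2)u_\ev]\,[y_\od+(2k-2)v_\od],\\
  \alpha_{2k}  &=[x_\od+(2k-1)u_\od]\,[y_\ev+(2k-1)v_\ev].
\end{aligned}
\end{equation}
The eight variables sort the cycle peaks and cycle valleys by parity and by
record status. They also gave a 16-variable refinement with crossings and
nestings \cite[Theorem~4.4]{DS}, and ``second'' S-fractions that count cycles
\cite[Theorems~5.1 and~5.2]{DS}. Our aim is a short, self-contained proof of
these four theorems.

Let us first recall what the original proof involves. Its starting point is a
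master continued fraction \cite[Theorems~2.9 and~2.20]{SZ}. This is established
by encoding permutations as labeled Motzkin paths, through a variant of the
Foata--Zeilberger bijection \cite{FZ}, expressing the statistics in terms of
heights and labels, and applying Flajolet's theorem \cite{Fl}. A further lemma
\cite[Lemma~4.2]{DS} recovers the parity of an index from its crossings and
nestings. The second S-fractions start from another master continued fraction
\cite[Theorem~2.23]{SZ}, which rests on Biane's bijection \cite{Bi}. Elizalde
\cite{El} has given a pictorial account of these encodings, and Deb \cite{De}
has shown that the Foata--Zeilberger bijection can count cycles too; both work
with labeled paths.

Here we replace the encoding, Flajolet's theorem and the parity lemma by one
deletion step. Let $G_k$ be the weighted generating function of the
cycle-alternating permutations in which $1,\dots,k$ are cycle valleys. The
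difference $G_k-G_{k+1}$ counts those in which $k+1$ is a cycle peak. We shall
remove the indices $k$ and $k+1$ without disturbing the statistics of any other
index. Parity takes care of itself, since each remaining index moves by $0$
or~$2$. The result is
\[
  G_k-G_{k+1}=\alpha_k\,t\,G_{k-1}\qquad(k\ge1),
\]
where $\alpha_k$ is the sum of the $k$ possible weights of the valley $k$,
multiplied by the sum of the $k$ possible weights of the peak $k+1$. The
continued fraction follows by division.

The passage from such a recurrence to a continued fraction is due to Euler
\cite[section~21]{Eu}; it is called the Euler--Gauss recurrence method in
\cite{PSZ,So}. The closest combinatorial argument that we know is that of Deb
and Sokal \cite[Proposition~6.5]{DS}, who delete the largest vertex of an
alternating Laguerre digraph. That argument yields the second S-fractions but
not the first, because it counts upper crossings and upper nestings together.
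Our contribution is a deletion (Lemma~\ref{lem.key}) that keeps these two
statistics apart and takes permutations to permutations. We do not revisit the
enumeration of Laguerre digraphs in \cite[Section~6]{DS}.

Sections~\ref{sec.cf} and~\ref{sec.stat} contain Euler's lemma and the
definitions. The first S-fraction is proved in Section~\ref{sec.first}, and the
second in Section~\ref{sec.second}.

\section{Preliminaries: Continued fractions}\label{sec.cf}

We regard \eqref{eq.S} as a formal power series in $t$, namely the
coefficientwise limit of its finite truncations.

\begin{lemma}[Euler]\label{lem.euler}
Let $G_0,G_1,\dots$ be formal power series over a field, the lowest nonzero
term of $G_k$ having degree $k$. Suppose that, for some constants $\alpha_k$,
\begin{equation}\label{eq.rec}
  G_0-G_1=1,\qquad G_k-G_{k+1}=\alpha_k\,t\,G_{k-1}\quad(k\ge1).
\end{equation}
Then $G_0$ equals the S-fraction \eqref{eq.S}.
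\end{lemma}

\begin{proof}
The ratios $\rho_k=G_k/G_{k-1}$ are power series without constant term, and
\eqref{eq.rec} reads
\[
  G_0=\frac1{1-\rho_1},\qquad \rho_k=\frac{\alpha_kt}{1-\rho_{k+1}}.
\]
Substitute successively for $\rho_1,\dots,\rho_m$. Dropping $\rho_{m+1}$ leaves
the $m$th truncation of \eqref{eq.S}. The error is $O(t^{m+1})$, since it gains
a factor $t$ at each level.
\end{proof}

\section{Preliminaries: Permutation statistics}\label{sec.stat}

Write a permutation $\sigma\in\Sym_N$ as the word $\sigma(1)\cdots\sigma(N)$.
Let $L_j=L_j(\sigma)$ and $R_j=R_j(\sigma)$ be the sets of letters strictly to
the left and strictly to the right of position~$j$.

The index $j$ is a \term{cycle valley} if $\sigma^{-1}(j)>j<\sigma(j)$, that
is, if $j\in R_j$ and $\sigma(j)>j$. Its numbers of \term{upper crossings} and
\term{upper nestings} are then
\[
\begin{aligned}
  \ucross(j,\sigma)&=\#\{m\in L_j:\ j<m<\sigma(j)\},\\
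  \unest(j,\sigma) &=\#\{m\in L_j:\ m>\sigma(j)\}.
\end{aligned}
\]
The index $j$ is a \term{cycle peak} if $\sigma^{-1}(j)<j>\sigma(j)$, that is,
if $j\in L_j$ and $\sigma(j)<j$. Its numbers of \term{lower crossings} and
\term{lower nestings} are then
\[
\begin{aligned}
  \lcross(j,\sigma)&=\#\{m\in R_j:\ \sigma(j)<m<j\},\\
  \lnest(j,\sigma) &=\#\{m\in R_j:\ m<\sigma(j)\}.
\end{aligned}
\]
These are the index-refined statistics of \cite[Section~3.2]{DS}, with each arc
$\sigma^{-1}(m)\to m$ named by its endpoint $m$. We shall say simply ``valley''
and ``peak''. A permutation is cycle-alternating when every index is one or the
other.

The index $j$ is a \term{record} if no letter of $L_j$ is larger than
$\sigma(j)$, and an \term{antirecord} if no letter of $R_j$ is smaller than
$\sigma(j)$. So a valley is a record exactly when $\unest=0$, and a peak is an
antirecord exactly when $\lnest=0$.\footnote{The position of the letter $j$
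shows that a valley is never an antirecord and a peak is never a record. The
qualifier ``exclusive'' in \cite{DS} is therefore automatic.}

Finally, observe that for $k\le N$,
\begin{equation}\label{eq.initial}
  1,\dots,k\text{ are valleys}\quad\Longleftrightarrow\quad
  \sigma(1),\dots,\sigma(k)\text{ all exceed }k.
\end{equation}
Indeed, the image of a valley is not a valley, which gives ``$\Rightarrow$''.
Conversely, if the first $k$ letters exceed $k$, then the letters $1,\dots,k$
lie to the right of position $k$, which gives ``$\Leftarrow$''.

\section{First S-fraction}\label{sec.first}

\subsection{Statement (8 and 16 variables)}

Give each index of a cycle-alternating permutation the factors listed in its
row of the following table:
\begin{center}
\begin{tabular}{l|cc|cc}
  & if (anti)record & if not & per crossing & per nesting\\ \hline
  even peak   & $x_\ev$ & $u_\ev$ & $p_{-1}$ & $q_{-1}$\\
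  odd peak    & $x_\od$ & $u_\od$ & $p_{-2}$ & $q_{-2}$\\
  odd valley  & $y_\od$ & $v_\od$ & $p_{+1}$ & $q_{+1}$\\
  even valley & $y_\ev$ & $v_\ev$ & $p_{+2}$ & $q_{+2}$
\end{tabular}
\end{center}
Multiplying over all indices and summing over $\Sym^{\rm ca}_{2n}$ gives the
16-variable polynomial $Q_n$ of Deb and Sokal. Put
$[m]_{p,q}=\sum_{i=0}^{m-1}p^iq^{m-1-i}$.

\begin{theorem}[First S-fraction of Deb and Sokal]\label{thm.first}
The series $\sum_{n\ge0}Q_nt^n$ equals \eqref{eq.S} with
\begin{align*}
 \alpha_{2k-1}&=
   \bigl(p_{-1}^{2k-2}x_\ev+q_{-1}[2k-2]_{p_{-1},q_{-1}}u_\ev\bigr)
   \bigl(p_{+1}^{2k-2}y_\od+q_{+1}[2k-2]_{p_{+1},q_{+1}}v_\od\bigr),\\
 \alpha_{2k}&=
   \bigl(p_{-2}^{2k-1}x_\od+q_{-2}[2k-1]_{p_{-2},q_{-2}}u_\od\bigr)
   \bigl(p_{+2}^{2k-1}y_\ev+q_{+2}[2k-1]_{p_{+2},q_{+2}}v_\ev\bigr).
\end{align*}
When all the $p$'s and $q$'s equal $1$, these are the coefficients
\eqref{eq.eight}.
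\end{theorem}

The notation is lighter with generic weights. Take indeterminates
$\sfa^{(j)}_{\ell,\ell'}$ and $\sfb^{(j)}_{\ell,\ell'}$, where
$\ell,\ell'\ge0$ and \emph{the superscript is read modulo $2$}. For any
permutation $\sigma$, put $\wt(\sigma)=\prod_j\wt(j,\sigma)$, where
\[
 \wt(j,\sigma)=
 \begin{cases}
  \sfa^{(j)}_{\ucross(j,\sigma),\,\unest(j,\sigma)}&\text{if $j$ is a valley},\\[1mm]
  \sfb^{(j)}_{\lcross(j,\sigma),\,\lnest(j,\sigma)}&\text{if $j$ is a peak},\\[1mm]
  0&\text{otherwise}.
 \end{cases}
\]
Thus only cycle-alternating permutations have nonzero weight.

\begin{theorem}[First S-fraction, generic weights]\label{thm.generic}
The series $\sum_{n\ge0}t^n\sum_{\sigma\in\Sym_{2n}}\wt(\sigma)$ equals
\eqref{eq.S} with
\begin{equation}\label{eq.alpha}
  \alpha_k=\Bigl(\sum_{r=1}^k\sfa^{(k)}_{r-1,k-r}\Bigr)
           \Bigl(\sum_{s=1}^k\sfb^{(k+1)}_{k-s,s-1}\Bigr).
\end{equation}
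\end{theorem}

\subsection{Proof by removing the first cycle peak}

Let $\V_{n,k}$ be the set of $\sigma\in\Sym_{2n}$ in which $1,\dots,k$ are
valleys. By \eqref{eq.initial} it is empty for $n<k$. Let
$\PP_{n,k}\subseteq\V_{n,k}$ be the subset in which $k+1$ is a peak. Both
theorems come from the following lemma.

\begin{lemma}[Deletion lemma]\label{lem.key}
For $1\le k\le n$ there is a bijection $\sigma\mapsto(\tau,r,s)$ from
$\PP_{n,k}$ to $\V_{n-1,k-1}\times[k]\times[k]$ such that
\[
  \wt(\sigma)=\sfa^{(k)}_{r-1,k-r}\;\sfb^{(k+1)}_{k-s,s-1}\;\wt(\tau).
\]
\end{lemma}

\begin{proof}
Cut the word as $\sigma=H\,s\,T$, where $H$ has length $k$ and $s=\sigma(k+1)$.
By \eqref{eq.initial},
\begin{equation}\label{eq.P}
  \sigma\in\PP_{n,k}\quad\Longleftrightarrow\quad
  \min H=k+1\ \text{ and }\ s\le k.
\end{equation}
Define $r$ by saying that the last letter of $H$ is its $r$th smallest. Arrange
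the letters of $H$ other than $k+1$ in the same relative order as
$\sigma(1)\cdots\sigma(k-1)$, and call this word $H'$. Let
\[
  \varphi\colon[2n]\setminus\{s,k+1\}\longrightarrow[2n-2]
\]
be the increasing bijection, and apply it letter by letter to get
$\tau=\varphi(H'T)$. The letters $m$ of $H'$ are at least $k+2$, so
$\varphi(m)=m-2\ge k$ and $\tau\in\V_{n-1,k-1}$.

Conversely, take any triple $(\tau,r,s)$. Then $s$ determines $\varphi$, hence
$H'$ and $T$, and the letters of $H'$ are at least $k+2$. Exactly one
arrangement $H$ of these letters and $k+1$ ends in its $r$th smallest letter
and has its first $k-1$ letters in the relative order of $H'$. By \eqref{eq.P},
$H\,s\,T\in\PP_{n,k}$. So the map is bijective.

It remains to compare the weights, index by index.
\begin{itemize}
\item[(a)] Let $j\le k$. All letters of $H$ exceed $j$, so $\ucross(j,\sigma)$
and $\unest(j,\sigma)$ are just the numbers of earlier letters that are smaller
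and larger than $\sigma(j)$. The same holds in $\tau$ for $j\le k-1$. Hence
$\wt(j,\sigma)=\wt(j,\tau)$ for $j\le k-1$, and
$\wt(k,\sigma)=\sfa^{(k)}_{r-1,k-r}$.

\item[(b)] All letters of $[k]\setminus\{s\}$ lie in $T$, so
$\wt(k+1,\sigma)=\sfb^{(k+1)}_{k-s,s-1}$.

\item[(c)] Let $j\ge k+2$. Since $\tau$ ends with $\varphi(T)$, the increasing
map $\varphi$ sends
\[
  j,\ \ \sigma(j),\ \ R_j(\sigma),\ \ L_j(\sigma)\setminus\{s,k+1\}
\]
respectively to
\[
  j-2,\ \ \tau(j-2),\ \ R_{j-2}(\tau),\ \ L_{j-2}(\tau).
\]
The letters $s$ and $k+1$ are smaller than $j$, and such letters of $L_j$ play
no part in the definitions of valley, peak, crossing or nesting at $j$. As $j$
and $j-2$ have the same parity, $\wt(j,\sigma)=\wt(j-2,\tau)$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.generic}]
Work over the field of rational functions in the indeterminates, and put
\[
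  G_k=\sum_{n\ge k}t^n\sum_{\sigma\in\V_{n,k}}\wt(\sigma).
\]
The coefficient of $t^k$ is nonzero, since $\V_{k,k}$ contains the
cycle-alternating permutation $(k+1)\cdots(2k)\,1\cdots k$ and weights cannot
cancel. The index $1$ is never a peak, so only the empty permutation
contributes to $G_0-G_1$, which therefore equals $1$. For $k\ge1$, only the
sets $\PP_{n,k}$ contribute to $G_k-G_{k+1}$, which by Lemma~\ref{lem.key}
equals $\alpha_ktG_{k-1}$. Now apply Lemma~\ref{lem.euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.first}]
For a row $(x,u,p,q)$ of the table, specialize the corresponding indeterminate
with subscripts $\ell,\ell'$ to $p^\ell x$ if $\ell'=0$, and to
$p^\ell q^{\ell'}u$ otherwise. The sum over $\ell+\ell'=k-1$ becomes
$p^{k-1}x+q[k-1]_{p,q}u$. In \eqref{eq.alpha}, an odd $k$ selects the rows
``odd valley'' and ``even peak'', and an even $k$ selects the other two.
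\end{proof}

\noindent
{\bf Remarks.}
1. As an example of the deletion, take $\sigma=74618523\in\PP_{4,3}$. Then
$H=746$, $s=1$, $T=8523$, $r=2$ and $H'=76$, so $\tau=546312$. With
superscripts omitted, the weights line up as follows:
\[
\begin{array}{c|cc|cc|cccc}
 \sigma&7&4&6&1&8&5&2&3\\
 \tau  &5&4& & &6&3&1&2\\ \hline
 \text{weight}&\sfa_{00}&\sfa_{01}&\sfa_{11}&\sfb_{20}
              &\sfa_{20}&\sfb_{02}&\sfb_{10}&\sfb_{00}
\end{array}
\]

2. The two main inputs of the original proof are consequences of
Theorem~\ref{thm.generic}. Erasing the superscripts gives the master S-fraction
\cite[Theorem~2.20]{SZ}. Moreover, an indeterminate absent from all the
coefficients \eqref{eq.alpha} cannot occur in any $\wt(\sigma)$. So in a
cycle-alternating permutation we have, modulo~$2$, $\ucross+\unest\equiv j-1$
at a valley $j$ and $\lcross+\lnest\equiv j$ at a peak $j$. This is
\cite[Lemma~4.2]{DS}.

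3. With all indeterminates equal to $1$, Lemma~\ref{lem.key} gives the
recurrence of the triangle $1;\ 1,4;\ 5,20,36;\ \dots$ \cite[A064670]{OEIS}.
That triangle therefore counts $\Sym^{\rm ca}_{2n}$ by smallest cycle peak.

4. In the Foata--Zeilberger encoding, our deletion would cancel the first fall
of the path against the rise before it, and $r,s$ would determine the labels of
these two steps. The proof is short because this one step can be checked on the
word, without constructing the encoding.

\section{Second S-fraction}\label{sec.second}

\subsection{Statement (counting of cycles)}

Define $\widehat Q_n$ in the same way as $Q_n$, with an extra factor
$\lambda^{\cyc(\sigma)}$, where $\cyc(\sigma)$ is the number of cycles of
$\sigma$.

\begin{theorem}[Second S-fraction of Deb and Sokal]\label{thm.second}
Let $v_\ev=y_\ev$, $v_\od=y_\od$, $q_{+1}=p_{+1}$ and $q_{+2}=p_{+2}$. Then
$\sum_{n\ge0}\widehat Q_nt^n$ equals \eqref{eq.S} with
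\begin{align*}
 \alpha_{2k-1}&=(\lambda+2k-2)
   \bigl(p_{-1}^{2k-2}x_\ev+q_{-1}[2k-2]_{p_{-1},q_{-1}}u_\ev\bigr)\,
   p_{+1}^{2k-2}y_\od,\\
 \alpha_{2k}&=(\lambda+2k-1)
   \bigl(p_{-2}^{2k-1}x_\od+q_{-2}[2k-1]_{p_{-2},q_{-2}}u_\od\bigr)\,
   p_{+2}^{2k-1}y_\ev.
\end{align*}
\end{theorem}

This is \cite[Theorem~5.2]{DS}; setting all the $p$'s and $q$'s to $1$ gives
\cite[Theorem~5.1]{DS}.

\subsection{Proof by deletion in the cycle notation}

Under the hypotheses of Theorem~\ref{thm.second}, the weight of a valley
depends only on its parity and on $\ucross+\unest$. So from now on we take
$\sfa^{(j)}_{\ell,\ell'}=\sfa^{(j)}_{\ell+\ell'}$. The order of the letters in
$H'$ then has no effect on the weight, and we are free to choose it so as to
respect the cycles. We do this as in the standard proof of the recurrence for
the Stirling cycle numbers.

\begin{lemma}[Deletion lemma, with cycles]\label{lem.cyc}
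For $1\le k\le n$ there is a bijection $\sigma\mapsto(\tau,r,s)$ from
$\PP_{n,k}$ to $\V_{n-1,k-1}\times[k]\times[k]$ such that
\[
  \wt(\sigma)=\sfa^{(k)}_{k-1}\;\sfb^{(k+1)}_{k-s,s-1}\;\wt(\tau),
  \qquad \cyc(\sigma)=\cyc(\tau)+\delta_{rs}.
\]
\end{lemma}

\begin{proof}
Put $r=\sigma^{-1}(k+1)$ and $s=\sigma(k+1)$. Erase the consecutive entries
$k+1,s$ from the cycle notation of $\sigma$, obtaining a permutation $\sigma'$
of $[2n]\setminus\{s,k+1\}$. Let $\tau=\varphi\,\sigma'\varphi^{-1}$, with
$\varphi$ as before. If $r=s$, a $2$-cycle disappears. Otherwise
$r\to k+1\to s\to\sigma(s)$ is shortened to $r\to\sigma(s)$, and the number of
cycles is unchanged. The inverse operation inserts $k+1,s$ as a new cycle if
$r=s$, and immediately after $r$ otherwise. In both directions,
\[
  \sigma([k])=\sigma'([k]\setminus\{s\})\cup\{k+1\}.
\]
So \eqref{eq.initial} and \eqref{eq.P} show that $\sigma\in\PP_{n,k}$ if and
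only if $\tau\in\V_{n-1,k-1}$, and we have a bijection.

As in step (a) of the proof of Lemma~\ref{lem.key}, an index $j\le k$ has
weight $\sfa^{(j)}_{j-1}$ in $\sigma$, and also in $\tau$ if $j\le k-1$. Since
$\sigma'(j)=\sigma(j)$ for $j\ge k+2$, the word $\tau$ again ends with
$\varphi(T)$. Steps (b) and (c) therefore apply unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.second}]
Repeat the proof of Theorem~\ref{thm.generic} with
$\lambda^{\cyc(\sigma)}\wt(\sigma)$ in place of $\wt(\sigma)$, using
Lemma~\ref{lem.cyc}. For each $s$ we have
$\sum_{r=1}^k\lambda^{\delta_{rs}}=\lambda+k-1$, so we obtain \eqref{eq.S} with
\[
  \alpha_k=(\lambda+k-1)\,\sfa^{(k)}_{k-1}\sum_{s=1}^k\sfb^{(k+1)}_{k-s,s-1}.
\]
(Without superscripts, this is \cite[Theorem~2.23]{SZ}.) Now specialize as in
the proof of Theorem~\ref{thm.first}.
\end{proof}

\end{document}
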